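\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\G}{\Z[i]}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Solutions of $x_1^2+x_2^2-x_3^2=n^2$ with small $x_3$: the exponent $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

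\begin{document}
\begin{abstract}
We count the integral solutions of $x_1^2+x_2^2-x_3^2=n^2$ with $x_3$ in an interval of length $M$. For every $n$ we obtain an asymptotic formula with a power saving in the range $M\ge n^{2/3+\varepsilon}$. The best range known before was $M\ge n^{71/96+\varepsilon}$, due to Baier, who reached the exponent $2/3$ under the Ramanujan conjecture for Maass forms. The interval may lie anywhere in $[-n,n]$, and the cut-off may be sharp. For shorter intervals we show that the formula fails for at most $O(N^{2+\varepsilon}M^{-3})$ integers $n\in[N,2N]$, so it holds for almost all $n$ when $M\ge N^{1/3+\varepsilon}$. For $M\ge N^{1/2}$ the error has square-root size on average. No spectral theory is used: we write the error as a sum of values of a Poincar\'e series at well-spaced Gaussian fractions, and estimate the norm of this series by Weil's bound.
\end{abstract}
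\maketitle

\section{Introduction}
How small can the range of $x_3$ be in an asymptotic count of the integral solutions of
\[
x_1^2+x_2^2-x_3^2=D\,?
\]
For square-free $D\equiv5\bmod8$, Friedlander and Iwaniec \cite{FrIw} showed that a range of length $M\ge D^{1/2-1/1332}$ suffices. The case $D=n^2$ was taken up by Baier in three papers.
\begin{itemize}
\item In \cite{B24} he considered the range $M\ge n^{7/8+\varepsilon}$.
\item In \cite{B26} he corrected the main term and proved a smoothed formula with error $O(n^{3/4+\varepsilon}+n^{5/4+\varepsilon}M^{-1/2})$. This gives the range $M\ge n^{5/6+\varepsilon}$.
\item In \cite{BSp} he obtained the error $O(n^{1+\theta+\varepsilon}M^{-1/2})$ by spectral methods, where $\theta=7/64$ is the Kim--Sarnak exponent \cite{Kim}. This gives $M\ge n^{71/96+\varepsilon}$.
\end{itemize}
The last two papers both point to the range $M\ge n^{2/3+\varepsilon}$. It is derived heuristically in \cite[\S8]{B26}, and from the Ramanujan conjecture in \cite{BSp}. We prove it unconditionally, and we go below it for all $n$ outside a thin set.

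Let $r(N)$ denote the number of ways to write $N$ as a sum of two squares, and let $\chi$ be the non-principal character modulo $4$. Fix $e\in\{0,1\}$. We call $n\ge1$ \emph{admissible} if $n$ and $e$ are not both even, and we put $\epsilon=1$ if both are odd and $\epsilon=0$ otherwise. As in \cite{B26}, let
\[
\lambda(n)=\sum_{\substack{p^\nu\mid n,\ \nu\ge1\\ p>2}}\frac{\log p}{p^\nu},\qquad
c_0=\gamma+\frac{L'(1,\chi)}{L(1,\chi)}+\frac{\log2}{3}-2\frac{\zeta'(2)}{\zeta(2)}.
\]
Let $\Phi:\R\to\C$ be smooth and supported in $[-2,2]$, and let $-1\le\kappa\le1$. For admissible $n$ we define the error term $E(n)=E_e(n;M,\kappa)$ by
\begin{equation}\label{defE}
\begin{split}
&\sum_{x\equiv e\bmod2}\Phi\Big(\frac{x-\kappa n}M\Big)\,r(n^2+x^2)\\
&\qquad=\frac4\pi\int_\R\Phi\Big(\frac{x-\kappa n}M\Big)\Big(\log\sqrt{n^2+x^2}+c_0-\frac\epsilon2\log2-\lambda(n)\Big)\dd x+E(n).
\end{split}
\end{equation}
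The problem of small $x_3$ is the case $\kappa=0$, in which the main term is that of \cite[Theorem~1]{B26}.

\begin{theorem}\label{mainthm}
Let $n$ be admissible, $1\le M\le n$ and $\eta>0$. Then
\[
E(n)\ll n^{\eta}\Big(\frac n{M^{1/2}}+n^{1/4}M^{1/2}\Big),
\]
uniformly in $\kappa$. The implied constant depends only on $\eta$ and on bounds for finitely many derivatives of $\Phi$.
\end{theorem}

For $\eta\le1/12$ and $M\ge n^{2/3+2\eta}$ this is $O(Mn^{-\eta})$, while the main term has size $M\log n$ when $\int\Phi\ne0$. In terms of $D=n^2$ the range is $M\ge D^{1/3+\varepsilon}$. The bound is never worse than that of \cite{B26}. For $M\le n^{3/4}$ it equals the bound which \cite{BSp} yields under the Ramanujan conjecture.

Theorem~\ref{mainthm} is the case $\cN=\{n\}$, $N=n$ of the following estimate.

\begin{theorem}\label{setthm}
Let $1\le M\le N$ and $\eta>0$, and let $\cN$ be any set of admissible integers in $[N,2N]$. Then, with the same uniformity,
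\[
\sum_{n\in\cN}|E(n)|^2\ll N^\eta\Big(\frac{N^2}M+M\min\big(N,\,|\cN|N^{1/2}\big)\Big).
\]
\end{theorem}

In particular, for $M\ge N^{1/2}$ the mean square of $E(n)$ over $[N,2N]$ is $O(MN^\eta)$. This establishes on average the square-root cancellation suggested by the numerical data of \cite{B26}.

\begin{corollary}[The exceptional set]\label{corexc}
Let $1\le M\le N$ and $\delta>0$. The number of admissible $n\in[N,2N]$ with $|E(n)|>MN^{-\delta}$ is $O(N^{2+7\delta}M^{-3})$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{setthm} with $\eta=\delta/3$ to the set $\cN$ of these $n$. For some constant $C$,
\[
|\cN|M^2N^{-2\delta}\le CN^\eta\big(N^2M^{-1}+M\min(N,|\cN|N^{1/2})\big).
\]
If $M\ge2CN^{1/2+2\delta+\eta}$, the term with the minimum is at most half the left-hand side, and $|\cN|\ll N^{2+2\delta+\eta}M^{-3}$. Otherwise we bound the minimum by $N$ and get
\[
|\cN|\ll N^{2+2\delta+\eta}M^{-3}(1+M^2/N)\ll N^{2+6\delta+3\eta}M^{-3}.\qedhere
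\]
\end{proof}

Thus, in any set of $N^a$ admissible integers in $[N,2N]$ with $a>0$, almost every member satisfies the asymptotic formula once $M\ge N^{(2-a)/3+\varepsilon}$. The exponent is $1/3$ for almost all integers and for almost all primes, and $1/2$ for almost all squares.

\begin{corollary}[All $n$, all $x_3$, sharp cut-off]\label{corall}
Let $n\ge3$ and $2^v\,\|\,n$, and put
\[
\rho_n(x)=\frac8\pi\Big(\log\sqrt{n^2+x^2}+c_0-\lambda(n)-\big(1-\tfrac34\,2^{-v}\big)\log2\Big).
\]
\begin{enumerate}[label=(\roman*)]
\item For $1\le M\le n$,
\[
\sum_{x\in\Z}\Phi\Big(\frac{x-\kappa n}M\Big)r(n^2+x^2)=\int_\R\Phi\Big(\frac{x-\kappa n}M\Big)\rho_n(x)\dd x+O\Big(\frac{n^{1+\eta}}{M^{1/2}}+n^{1/4+\eta}M^{1/2}\Big).
\]
\item For every interval $I\subset[-n,n]$ of length $X$,
\[
\sum_{x\in I}r(n^2+x^2)=\int_I\rho_n(x)\dd x+O\big(n^{2/3+\eta}+n^{1/4+\eta}X^{1/2}\big).
\]
\end{enumerate}
In particular, for $n^{2/3+\eta}\le X\le n$ the equation $x_1^2+x_2^2-x_3^2=n^2$ has $\frac{16}\pi X\log n+O(X\log\log n)$ integral solutions with $|x_3|\le X$.
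\end{corollary}
\begin{proof}
\emph{(i)} We follow the reduction in \cite{B26}. Write $x=2^tx'$ with $t=\min(v_2(x),v)$ and use $r(4N)=r(N)$. The sum splits into sums \eqref{defE} with parameters $n/2^t$ and $M/2^t$: one with $e=1$ for each $t<v$, and two, with $e=0$ and $e=1$, for $t=v$. In the variable $x$ the corresponding main term is
\[
\frac4\pi\,2^{-t}\int_\R\Phi\Big(\frac{x-\kappa n}M\Big)\Big(\log\sqrt{n^2+x^2}+c_0-\lambda(n)-\Big(t+\frac\epsilon2\Big)\log2\Big)\dd x,
\]
where $\epsilon=1$ only for $(t,e)=(v,1)$. The weights $2^{-t}$ add up to $2$, and the weights $2^{-t}(t+\epsilon/2)$ add up to $2-\frac32 2^{-v}$. This produces $\rho_n$. If $M/2^t\ge1$, Theorem~\ref{mainthm} gives an error which decreases geometrically in $t$. If $M/2^t<1$, the sum and its main term are both $O(n^{\eta})$.

\emph{(ii)} By splitting $I$ we may assume $X\le n/2$, and by the divisor bound we may assume $X\ge8n^{2/3}$. Let $x_0<x_1$ be the endpoints. Take $\omega$ as in \eqref{partition} below, and a smooth $\vartheta:\R\to[0,1]$ with $\vartheta(t)=1$ for $t\le\frac13$ and $\vartheta(t)=0$ for $t\ge\frac23$. The function
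\[
\sum_{M=2^l\ge n^{2/3}}\Big[\vartheta\Big(\frac{x-x_0}X\Big)\,\omega\Big(\frac{x-x_0}M\Big)+\Big(1-\vartheta\Big(\frac{x-x_0}X\Big)\Big)\,\omega\Big(\frac{x_1-x}M\Big)\Big]
\]
is bounded, and it equals the indicator function of $I$ except within $2n^{2/3}$ of the endpoints. The difference contributes $O(n^{2/3+\eta})$. Only $M\le\frac43X\le n$ occur. Each of the two summands has the form $\Phi((x-\kappa n)/M)$, with $\kappa n\in\{x_0,x_1\}$ and with uniformly bounded derivatives of $\Phi$. Now apply (i) and sum over $M$. The last assertion follows from $\lambda(n)\ll\log\log n$.
\end{proof}

\begin{remark}[Relation to earlier work]\label{credit}
The reduction to divisors in $\G$ (Section~\ref{sec:alg}) and the shape of the main term are taken from \cite{B26}. We reprove both, since we need a sharper remainder and general $\kappa$.

Replacing the Ramanujan conjecture by a mean value over the spectrum is a familiar device for shifted convolution sums; see Motohashi \cite{Mo}, Chamizo \cite{Ch}, and Assing and Humphries \cite{AH}. Our Lemma~\ref{norm} plays this role. It is a counterpart of Kuznetsov's mean value theorem \cite{Ku} and of the large sieve of Deshouillers and Iwaniec \cite{DI}, which we prove directly.

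The spacing of fractions attached to Gaussian integers underlies the large sieve of Fouvry and Iwaniec \cite{FoIw}. Lemma~\ref{sampling} is a hyperbolic version of Gallagher's argument \cite{Ga}. Grimmelt and Merikoski \cite{GM} also bound automorphic sums by Cauchy--Schwarz followed by counting, for non-oscillating weights. The passage from Theorem~\ref{setthm} to Corollary~\ref{corexc} is the Hal\'asz--Montgomery method.
\end{remark}

\subsection*{Plan of the proof}
\begin{enumerate}[leftmargin=*]
\item \emph{Algebraic reduction} (Section~\ref{sec:alg}). We express $r(n^2+x^2)$ through the divisors $\alpha\in\G$ of $n+ix$ with $|\alpha|^2\ll n$.
\item \emph{Gaussian fractions} (Section~\ref{sec:frac}). The points of $\Q(i)$ in the upper half-plane carry a height which is invariant under $\mathrm{SL}_2(\Z)$. Those of height at most $H$ are $\gg1/H$ apart in the hyperbolic metric.
\item \emph{Poisson summation} (Section~\ref{sec:main}). The dual sum runs over fractions $z=\beta/(2\alpha)$, with phase $e(n\Re z)$. The real fractions give the main term.
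\item \emph{Estimation} (Section~\ref{sec:err}). The other fractions essentially have height $\ll n/M$. We group them into orbits of $\Gamma_0(4)$ and apply Cauchy--Schwarz over the orbits. What remains is the norm of one Poincar\'e series. It involves only Kloosterman sums to moduli $\ll M^2n^{\eta-1}$, and for these Weil's bound is enough.
\end{enumerate}

\section{Notation and tools}\label{sec:not}
We put $e(x)=e^{2\pi ix}$ and $\hat F(y)=\int_\R F(x)e(-xy)\dd x$. For Kloosterman sums we use Weil's bound \cite[Cor.~11.12]{IK}
\begin{equation}\label{weil}
|S(m,m';c)|\le\tau(c)\,(m,m',c)^{1/2}c^{1/2}.
\end{equation}
A Gaussian integer is \emph{odd} if its norm is odd. For $w\in\G\setminus\{0\}$, let $\tau^\flat(w)$ be the number of ideals of odd norm dividing $w$.

Let $\omega\ge0$ be a smooth function supported in $[\frac12,2]$ such that
\begin{equation}\label{partition}
\sum_{l\in\Z}\omega(y/2^l)=1\qquad(y>0).
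\end{equation}
Let $W:(0,\infty)\to[0,1]$ be smooth, with $W(t)=0$ for $t\ge2$ and $W(t)+W(1/t)=1$. Its Mellin transform is
\[
\widetilde W(s)=\int_0^\infty W(t)t^{s-1}\dd t=-\frac1s\int_0^\infty W'(t)t^s\dd t .
\]
The last integral is entire and decays rapidly in vertical strips. It is even in $s$, because $W'(t)=t^{-2}W'(1/t)$. Hence $\widetilde W(s)=1/s+O(|s|)$ near $0$, and
\begin{equation}\label{mellin}
W(t)=\frac1{2\pi i}\int_{(\sigma_0)}\widetilde W(s)t^{-s}\dd s\qquad(\sigma_0>0).
\end{equation}

Points of the upper half-plane $\Hh$ are written $z=u+iy$. We put $\mathrm d\mu=y^{-2}\dd u\dd y$ and $\Delta=-y^2(\partial_u^2+\partial_y^2)$. The hyperbolic distance satisfies
\begin{equation}\label{dist}
2\sinh\frac{d(z,z')}2=\frac{|z-z'|}{\sqrt{\Im z\,\Im z'}}.
\end{equation}
Let $\Gamma$ be the image of $\Gamma_0(4)$ in $\mathrm{PSL}_2(\R)$, and $\Gamma_\infty$ its subgroup of translations by integers. The group $\Gamma$ has finite covolume. It has no elliptic elements, so it acts freely on $\Hh$. We write $\|\cdot\|$ for the norm of $L^2(\Gamma\backslash\Hh,\mu)$. For smooth $f$ with compact support on $\Gamma_\infty\backslash\Hh$, the Poincar\'e series
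\[
P_f(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}f(\gamma z)
\]
is a locally finite sum, and $\Delta P_f=P_{\Delta f}$.

From now on $0<\eta<1/4$, and $\Phi$ is real-valued. Neither assumption is a restriction.

\section{Algebraic reduction}\label{sec:alg}

\begin{lemma}[{\cite[Proposition~3.3 and Lemma~3.4]{B26}}]\label{alg}
Let $n$ be admissible, $x\equiv e\bmod2$ and $w=n+ix$. Then
\[
r(n^2+x^2)=4\sum_{\substack{j\ \mathrm{odd}\\ j\mid(n,x)}}\mu(j)\,\tau^\flat(w/j),\qquad
\tau^\flat(w)=\frac12\sum_{\substack{\alpha\ \mathrm{odd}\\ \alpha\mid w}}W\Big(\frac{2^{\epsilon/2}|\alpha|^2}{|w|}\Big).
\]
\end{lemma}
\begin{proof}
\emph{The first identity.} After division by $4$, both sides are products of local factors over the odd primes $p$. If $p=\pi\bar\pi$ splits and $\pi,\bar\pi$ divide $w$ to the exact powers $a,b$, the factors are $a+b+1$ and $(a+1)(b+1)-ab$. If $p$ is inert and $p^a\,\|\,w$, they are $1$ and $(a+1)-a$.

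\emph{The second identity.} The odd part of $w$ has norm $2^{-\epsilon}|w|^2$. Passing from an ideal divisor of this odd part to the complementary one inverts the argument of $W$. Since $W(t)+W(1/t)=1$, the sum over ideals is $\frac12\tau^\flat(w)$. Each ideal has four generators.
\end{proof}

For admissible $m$ and $0<L\le m$ put
\[
U(m,L)=\sum_{x\equiv e\bmod2}\Phi\Big(\frac{x-\kappa m}L\Big)\tau^\flat(m+ix),\qquad
F_\alpha(x)=\Phi\Big(\frac{x-\kappa m}L\Big)W\Big(\frac{2^{\epsilon/2}|\alpha|^2}{|m+ix|}\Big).
\]
Division by an odd $j$ does not change parities. So by Lemma~\ref{alg} the left-hand side of \eqref{defE} equals
\begin{equation}\label{Ssum}
4\sum_{\substack{j\mid n\\ j\ \mathrm{odd}}}\mu(j)\,U\Big(\frac nj,\frac Mj\Big),\qquad\text{where}\quad
U(m,L)=\frac12\sum_{\alpha\ \mathrm{odd}}\ \sum_{\substack{x\equiv e\bmod2\\ \alpha\mid m+ix}}F_\alpha(x).
\end{equation}
On the support of $F_\alpha$ we have $|m+ix|\le\sqrt{10}\,m$. Hence
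\begin{equation}\label{alphamax}
F_\alpha=0\quad\text{unless}\quad|\alpha|^2\le7m.
\end{equation}

\section{Gaussian fractions of bounded height}\label{sec:frac}
Write $z\in\Q(i)\cap\Hh$ as $\beta_0/\alpha_0$ with coprime $\alpha_0,\beta_0\in\G$. Its \emph{height} is the positive integer
\[
h(z)=\Im(\beta_0\bar\alpha_0)=|\alpha_0|^2\Im z .
\]
The linear action of $\mathrm{SL}_2(\Z)$ on $(\beta_0,\alpha_0)$ preserves coprimality and the determinant $\Im(\beta_0\bar\alpha_0)$. So the set $\cZ_H=\{z\in\Q(i)\cap\Hh:h(z)\le H\}$ is $\Gamma$-invariant.

\begin{lemma}\label{sampling}
Let $H\ge1$. Then $\#(\Gamma\backslash\cZ_H)\ll H^2$, and every smooth $\Gamma$-invariant function $P$ satisfies
\[
\sum_{z\in\Gamma\backslash\cZ_H}|P(z)|^2\ll H^2\|P\|^2+H^{-2}\|\Delta P\|^2 .
\]
\end{lemma}
\begin{proof}
\emph{Spacing.} Distinct points $z=\beta_0/\alpha_0$ and $z'=\beta_0'/\alpha_0'$ of $\cZ_H$ satisfy $|z-z'|\ge|\alpha_0\alpha_0'|^{-1}$. So the right-hand side of \eqref{dist} is at least $(h(z)h(z'))^{-1/2}\ge1/H$, and $d(z,z')>1/(2H)$. The hyperbolic discs $B_z$ with centres $z\in\cZ_H$ and radius $1/(4H)$ are therefore disjoint. As $\Gamma$ acts freely, every $\Gamma$-invariant $G\ge0$ satisfies
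\begin{equation}\label{packing}
\sum_{z\in\Gamma\backslash\cZ_H}\int_{B_z}G\dd\mu=\int_{\Gamma\backslash\Hh}G\sum_{z\in\cZ_H}1_{B_z}\dd\mu\le\int_{\Gamma\backslash\Hh}G\dd\mu .
\end{equation}
Taking $G=1$ gives the first claim.

\emph{A local inequality.} Let $\Delta_0$ be the Euclidean Laplacian. Let $\phi$ be the function $\frac1{2\pi}\log|w|$, multiplied by a smooth cut-off which is supported in $|w|<1$ and equals $1$ near $0$. Then $\phi\in L^2(\C)$, and $\Delta_0\phi=\delta_0+\phi_1$ with $\phi_1$ smooth. Hence $g(0)=\int\phi\,\Delta_0g-\int\phi_1g$ for smooth $g$. By Cauchy--Schwarz and rescaling,
\[
|P(z)|^2\ll\rho^{-2}\int_{|w-z|\le\rho}\big(|P|^2+\rho^4|\Delta_0P|^2\big),
\]
with Lebesgue measure. Choose $\rho=\Im z/(8H)$. The Euclidean disc then lies in $B_z$, and we obtain
\[
|P(z)|^2\ll\int_{B_z}\big(H^2|P|^2+H^{-2}|\Delta P|^2\big)\dd\mu .
\]
Now sum over $z$ and use \eqref{packing}.
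\end{proof}

Next we introduce the coefficients which Poisson summation will produce. For odd $\alpha$ let
\[
\cB_\alpha=\{\beta\in\G:\ \beta\equiv0\text{ or }\beta\equiv i\alpha\bmod2\}.
\]
For $\beta\in\cB_\alpha$ put $\sigma(\beta)=1$ if $2\mid\beta$, and $\sigma(\beta)=(-1)^e$ otherwise. With the pair $(\alpha,\beta)$ we associate
\begin{equation}\label{zk}
z=\frac\beta{2\alpha},\qquad k=\Im(\beta\bar\alpha)=2|\alpha|^2\Im z\in\Z .
\end{equation}
For $H\ge1$, $\Re s>0$ and $z\in\Hh$ define
\[
A_{s,H}(z)=\sum_{\substack{\alpha\ \mathrm{odd},\ \beta\in\cB_\alpha\\ \beta/(2\alpha)=z,\ k\le H}}\frac{\sigma(\beta)}{k^{1+s}} .
\]

\begin{proposition}\label{orbit}
For smooth $f$ with compact support on $\Gamma_\infty\backslash\Hh$,
\[
\sum_{z\in\Gamma_\infty\backslash\Hh}A_{s,H}(z)f(z)\ll(\log4H)^{3/2}\big(H\|P_f\|+H^{-1}\|P_{\Delta f}\|\big),
\]
with an absolute implied constant.
\end{proposition}
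\begin{proof}
\emph{Invariance.} Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(4)$. Then $\gamma(\beta/(2\alpha))=\beta'/(2\alpha')$, where
\[
\beta'=a\beta+2b\alpha,\qquad\alpha'=\tfrac c2\beta+d\alpha .
\]
This substitution is integral of determinant $1$, so it is invertible and preserves $k$. Since $a,d$ are odd and $c/2$ is even, it also preserves $\alpha$ and $\beta$ modulo $2$. Hence $A_{s,H}$ is $\Gamma$-invariant, and the sum in question equals
\begin{equation}\label{folded}
\sum_{z\in\Gamma\backslash\Hh}A_{s,H}(z)P_f(z).
\end{equation}

\emph{Size.} Let $z=\beta_0/\alpha_0$ in lowest terms. The pairs above $z$ satisfy $(\beta,2\alpha)=(\nu\beta_0,\nu\alpha_0)$ with $\nu\in\G\setminus\{0\}$, and then $2k=|\nu|^2h(z)$. So $A_{s,H}$ is supported on $\cZ_{2H}$, and
\[
|A_{s,H}(z)|\le\sum_{0<|\nu|^2\le2H}\frac2{|\nu|^2h(z)}\ll\frac{\log4H}{h(z)} .
\]
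Split the values of $h(z)$ dyadically. The first part of Lemma~\ref{sampling} gives
\[
\sum_{z\in\Gamma\backslash\Hh}|A_{s,H}(z)|^2\ll(\log4H)^3 .
\]

\emph{Conclusion.} Apply Cauchy--Schwarz to \eqref{folded} and use the second part of Lemma~\ref{sampling}.
\end{proof}

\section{Poisson summation and the main term}\label{sec:main}

\begin{lemma}\label{poisson}
With $z=\beta/(2\alpha)$,
\[
U(m,L)=\frac14\sum_{\alpha\ \mathrm{odd}}\frac1{|\alpha|^2}\sum_{\beta\in\cB_\alpha/2\alpha\Z}\sigma(\beta)\,e(m\Re z)\,\hat F_\alpha(\Im z).
\]
\end{lemma}
\begin{proof}
By orthogonality of the characters of $\G/\alpha\G$, the condition $\alpha\mid m+ix$ in \eqref{Ssum} is detected by
\[
\frac1{|\alpha|^2}\sum_{\beta_1\bmod\alpha}e\Big(m\Re\frac{\beta_1}\alpha-x\Im\frac{\beta_1}\alpha\Big).
\]
Poisson summation gives
\[
\sum_{x\equiv e\bmod2}F_\alpha(x)\,e\Big(-x\Im\frac{\beta_1}\alpha\Big)=\frac12\sum_{l\in\Z}(-1)^{le}\hat F_\alpha\Big(\Im\frac{\beta_1}\alpha+\frac l2\Big).
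\]
Put $\beta=2\beta_1+il\alpha$, so that $z=\beta_1/\alpha+il/2$. As $\beta_1$ runs over a fixed system of residues modulo $\alpha\G$ and $l$ runs over $\Z$, the number $\beta$ meets each class in $\cB_\alpha/2\alpha\Z$ exactly once. Since $\alpha$ is odd, $l$ is even precisely when $2\mid\beta$. So $(-1)^{le}=\sigma(\beta)$.
\end{proof}

Let $U_0(m,L)$ be the contribution of the real $z$. Since $F_\alpha$ is real, replacing $\beta$ by $-\beta$ conjugates the summand. Hence
\begin{equation}\label{split}
U(m,L)=U_0(m,L)+\tfrac12\Re U_+(m,L),
\end{equation}
where
\begin{equation}\label{Uplus}
U_+(m,L)=\sum_{\alpha\ \mathrm{odd}}\frac1{|\alpha|^2}\sum_{\substack{\beta\in\cB_\alpha/2\alpha\Z\\ \Im z>0}}\sigma(\beta)\,e(m\Re z)\,\hat F_\alpha(\Im z).
\end{equation}

To compute $U_0$, note that $\Im(\beta\bar\alpha)\equiv l|\alpha|^2\equiv l\bmod2$ in the notation of the last proof. So a real $z$ forces $2\mid\beta$. It follows that the real $z$ run over $g^{-1}\Z/\Z$, where $g=g(\alpha)=\gcd(\Re\alpha,\Im\alpha)$, and that they all have $\sigma(\beta)=1$. Summing $e(mz)$ over them, we find
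\begin{equation}\label{U0}
U_0(m,L)=\frac14\sum_{\substack{\alpha\ \mathrm{odd}\\ g(\alpha)\mid m}}\frac{g(\alpha)}{|\alpha|^2}\int_\R F_\alpha(x)\dd x .
\end{equation}

\begin{proposition}\label{mainterm}
For admissible $n$ and $1\le M\le n$,
\[
E(n)=2\Re\sum_{\substack{j\mid n\\ j\ \mathrm{odd}}}\mu(j)\,U_+\Big(\frac nj,\frac Mj\Big)+O\big(Mn^{-1/2+2\eta}\big).
\]
\end{proposition}
\begin{proof}
By \eqref{Ssum} and \eqref{split} we must show that
\[
\mathcal M=4\sum_{j\mid n,\ j\ \mathrm{odd}}\mu(j)\,U_0(n/j,M/j)
\]
equals the main term of \eqref{defE}, up to the stated error.

\emph{A contour integral.} Every odd $\alpha$ is uniquely an odd integer $g\ge1$ times an odd Gaussian integer with coprime real and imaginary parts. Comparing with the Dedekind zeta function of $\Q(i)$, we get for $\Re s>1$
\[
D(s):=\frac14\sum_{\substack{\alpha\ \mathrm{odd}\\ g(\alpha)=1}}|\alpha|^{-2s}=\frac{(1-2^{-s})\zeta(s)L(s,\chi)}{(1-2^{-2s})\zeta(2s)}=\frac{\zeta(s)L(s,\chi)}{(1+2^{-s})\zeta(2s)} .
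\]
Insert \eqref{mellin} into \eqref{U0}, and replace $x$ by $x/j$ in the $j$-th term. This gives
\[
\mathcal M=4\int_\R\Phi\Big(\frac{x-\kappa n}M\Big)\frac1{2\pi i}\int_{(1)}\widetilde W(s)\Big(\frac{|n+ix|}{2^{\epsilon/2}}\Big)^sD(1+s)\,G_n(s)\dd s\dd x,
\]
where
\[
G_n(s)=\sum_{\substack{jg\mid n\\ jg\ \mathrm{odd}}}\frac{\mu(j)}{j^{1+s}g^{1+2s}}=\sum_{\substack{d\mid n\\ d\ \mathrm{odd}}}\frac1{d^{1+s}}\sum_{g\mid d}\frac{\mu(d/g)}{g^s} .
\]

\emph{The residue.} We have $G_n(0)=1$ and $G_n'(0)=-\sum_{d\mid n,\ d\ \mathrm{odd}}\Lambda(d)/d=-\lambda(n)$. From $L(1,\chi)=\pi/4$ and $\zeta(2)=\pi^2/6$ we obtain $D(1+s)=\frac1\pi(\frac1s+c_0+O(|s|))$. Since $\widetilde W(s)=1/s+O(|s|)$, the residue at $s=0$ is
\[
\frac1\pi\Big(\log|n+ix|-\frac\epsilon2\log2+c_0-\lambda(n)\Big).
\]

\emph{The remainder.} Move the contour to $\Re s=-\frac12+\eta$. No other pole is crossed. On the new line $|G_n(s)|\le\tau(n)^2$, the function $D(1+s)$ has polynomial growth, and $\widetilde W$ decays rapidly. So the remaining integral contributes $O(Mn^{-1/2+2\eta})$.
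\end{proof}

\section{The error term}\label{sec:err}
Throughout this section $N\ge1$, $\cN$ is a set of integers in $[N,2N]$, and
\[
B=\min\big(N,\,|\cN|N^{1/2}\big).
\]
Our aim is the following estimate.

\begin{proposition}\label{errorprop}
If all members of $\cN$ are admissible and $1\le L\le N$, then
\[
\sum_{m\in\cN}|U_+(m,L)|^2\ll N^{8\eta}\Big(\frac{N^2}L+BL\Big).
\]
\end{proposition}

We first bound the norm of the Poincar\'e series that will occur. Put $K=\lceil3/\eta\rceil$ and $\xi=1+i\kappa$, so that $\Re(\xi z)=u-\kappa y$.

\begin{lemma}\label{norm}
Let $Y\ge1/(56N)$. For $m\in\cN$ let $V_m$ be smooth and supported in $[Y/2,2Y]$, with $|V_m^{(l)}|\le Y^{-l}$ for $0\le l\le K$. Let $\sum_{m\in\cN}|a_m|^2\le1$, and put
\begin{equation}\label{deff}
f(z)=\sum_{m\in\cN}a_mV_m(y)\,e\big(m\Re(\xi z)\big).
\end{equation}
Then
\[
\|P_f\|^2\ll_\eta\frac1Y+\frac{N^{3\eta}B}{N^2Y^3} .
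\]
\end{lemma}
\begin{proof}
\emph{Step 1: unfolding.} We have $\|P_f\|^2=\int_{\Gamma_\infty\backslash\Hh}f\,\overline{P_f}\dd\mu$. By Parseval's identity in $u$, the trivial coset contributes
\begin{equation}\label{diag}
J_0:=\int_{\Gamma_\infty\backslash\Hh}|f|^2\dd\mu=\sum_m|a_m|^2\int_0^\infty|V_m(y)|^2\frac{\mathrm dy}{y^2}\ll\frac1Y .
\end{equation}
The other cosets correspond to coprime pairs $(c,d)$ with $c>0$ and $4\mid c$. For these, $\gamma z\equiv\bar d/c-1/(c(cz+d))\bmod1$, where $d\bar d\equiv1\bmod c$. Summing over $d$ in a residue class modulo $c$ unfolds the integral to $\Hh$. With $w=cz+d$ we obtain $\|P_f\|^2=J_0+\sum_{c>0,\,4\mid c}J_c$, where
\begin{equation}\label{Jc}
J_c=\sideset{}{^*}\sum_{d\bmod c}\int_\Hh f\Big(\frac{w-d}c\Big)\,\overline{f\Big(\frac{\bar d-1/w}c\Big)}\dd\mu(w).
\end{equation}
Write $w=u+iv$ and $\delta=cY$. The integrand vanishes unless $v$ and $v/|w|^2$ both lie in $[\delta/2,2\delta]$. This forces
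\begin{equation}\label{support}
\tfrac12\le|w|\le2,\qquad\tfrac12\delta\le v\le2\delta,\qquad\delta\le4 .
\end{equation}
In particular only $c\le4/Y\le224N$ occur. Inserting \eqref{deff}, we get
\begin{equation}\label{JcK}
J_c=\sum_{m,m'\in\cN}a_m\overline{a_{m'}}\,S(m,m';c)\,I_c(m,m'),\qquad I_c(m,m')=\iint G(w)\,e(\Re\psi(w))\dd u\dd v,
\end{equation}
with
\[
G(w)=\frac1{v^2}V_m\Big(\frac vc\Big)\overline{V_{m'}\Big(\frac v{c|w|^2}\Big)},\qquad\psi(w)=\frac\xi c\Big(mw+\frac{m'}w\Big).
\]

\emph{Step 2: the oscillatory integral.} Put $R=N^\eta/(NY)$. We claim that
\begin{equation}\label{Ic}
I_c(m,m')\ll\frac1\delta\big(R\cdot1_{\delta\le2R}+N^{-3}\big).
\end{equation}
By \eqref{support}, the partial derivatives of $G$ of order $l\le K$ are $O(\delta^{-2-l})$, and the support of $G$ has area $O(\delta)$. The function $\psi$ is holomorphic, and
\[
\psi'(w)=\frac{\xi m}c\cdot\frac{(w-w_0)(w+w_0)}{w^2},\qquad w_0=\sqrt{m'/m}\in[2^{-1/2},2^{1/2}].
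\]
Let $\varrho(w)$ be the distance from $w$ to $\{w_0,-w_0\}$. These two points are real, so $\varrho(w)\ge v\ge\delta/2$ on the support of $G$. There we have
\begin{equation}\label{psider}
\Big(\frac1{\psi'}\Big)^{(l)}(w)\ll_l\frac c{N\varrho(w)^{1+l}}\ll_l\frac c{N\varrho(w)}\,\delta^{-l}.
\end{equation}

If $\delta>2R$, put $G_1=G$. If $\delta\le2R$, split $G=G_0+G_1$ by a smooth cut-off on the scale $R$, so that $\varrho\le2R$ on the support of $G_0$ and $\varrho\ge R$ on the support of $G_1$. The cut-off has derivatives $O(R^{-l})=O(\delta^{-l})$. The support of $G_0$ has area $O(R\delta)$, so $G_0$ contributes $O(R/\delta)$.

In both cases $G_1$ satisfies the same derivative bounds as $G$, and $\varrho\ge R$ on its support. With $\partial_w=\frac12(\partial_u-i\partial_v)$ we have
\[
e(\Re\psi)=\frac1{\pi i\psi'}\,\partial_w\,e(\Re\psi).
\]
By \eqref{psider}, each integration by parts with this identity gains a factor $O(c/(NR\delta))=O(N^{-\eta})$. After $K$ integrations the contribution of $G_1$ is $O(\delta^{-1}N^{-3})$. This proves \eqref{Ic}.

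\emph{Step 3: discarding the large moduli.} We have $(\sum|a_m|)^2\le|\cN|\le2N$ and $|S(m,m';c)|\le c$. So the term $N^{-3}$ in \eqref{Ic} contributes to $\sum_c|J_c|$ at most
\[
\ll\sum_{c\le4/Y}\frac c{cY}\,N^{-2}\ll\frac1{N^2Y^2}\ll\frac1Y .
\]
This disposes of all $c>C$, where
\[
C=\frac{2R}Y=\frac{2N^\eta}{NY^2}.
\]
For the moduli $c\le C$ we give two estimates.

\emph{Step 4: Weil's bound.} Note that
\[
\sum_{c\le C}\frac{(m,c)^{1/2}}{c^{1/2}}\le\sum_{d\mid m}\ \sum_{c'\le C/d}\frac1{c'^{1/2}}\le2\tau(m)C^{1/2}.
\]
Since $R/\delta=C/(2c)$, and since $\tau(c)\tau(m)\ll N^\eta$ for $c\le224N$, we deduce from \eqref{weil}, \eqref{JcK} and \eqref{Ic} that
\[
\sum_{c\le C}|J_c|\ll\frac1Y+N^\eta|\cN|\,C^{3/2}\ll\frac1Y+\frac{N^{3\eta}\,|\cN|N^{1/2}}{N^2Y^3}.
\]

\emph{Step 5: a bound independent of $|\cN|$.} Restrict \eqref{Jc} to $\frac12\le|w|\le2$ and use $2|ab|\le|a|^2+|b|^2$. The map $w\mapsto-1/w$ preserves this region and the measure, and $d\mapsto-\bar d$ permutes the reduced residues. So the two resulting sums are equal, and
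\[
|J_c|\le\sum_{d\bmod c}\ \int_{|u|\le2}\Big|f\Big(\frac{w-d}c\Big)\Big|^2\dd\mu(w)=4J_0 .
\]
By \eqref{diag},
\[
\sum_{c\le C}|J_c|\ll\frac CY\ll\frac{N^\eta\cdot N}{N^2Y^3}.
\]
The lemma follows from \eqref{diag}, Step~3, and the better of Steps~4 and~5.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{errorprop}]
By duality it suffices to show that
\begin{equation}\label{dual}
\sum_{m\in\cN}a_mU_+(m,L)\ll N^{4\eta}\big(NL^{-1/2}+B^{1/2}L^{1/2}\big)
\end{equation}
whenever $\sum|a_m|^2\le1$.

\emph{Dyadic decomposition.} Insert the partition \eqref{partition} in the variable $y=\Im z$ into \eqref{Uplus}. For $Y=2^l$ let $U_Y(m)$ be the part carrying the weight $\omega(y/Y)$. By \eqref{alphamax} and \eqref{zk}, every non-zero term of $U_Y(m)$ has $|\alpha|^2\le14N$ and
\[
1\le k=2|\alpha|^2y\le H:=56NY .
\]
So only $Y\ge1/(56N)$ occur, and we may impose the condition $k\le H$.

\emph{Separation of variables.} We have $|\alpha|^2=k/(2y)$. Apply \eqref{mellin} with $\sigma_0=\eta$ to the factor $W$ in $F_\alpha$, and substitute $x=\kappa m+Lt$ in the integral defining $\hat F_\alpha(y)$. Replacing $\beta$ by $\beta+2\alpha$ moves $z$ to $z+1$. We therefore obtain
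\begin{equation}\label{separated}
\sum_{m\in\cN}a_mU_Y(m)=\frac1{2\pi i}\int_{(\eta)}\widetilde W(s)\sum_{z\in\Gamma_\infty\backslash\Hh}A_{s,H}(z)f_s(z)\dd s .
\end{equation}
Here $f_s$ is the function \eqref{deff} with
\[
V_m(y)=2Ly\,\omega\Big(\frac yY\Big)\big(2^{1-\epsilon/2}my\big)^s\,\hat\varphi_m(Ly),\qquad
\varphi_m(t)=\Phi(t)\,\Big|1+i\Big(\kappa+\frac{Lt}m\Big)\Big|^s .
\]
The number $\epsilon$ may depend on $m$, but it enters only through $V_m$.

\emph{The weights.} Since $L\le m$, we have $\varphi_m^{(l)}\ll_l(1+|s|)^l$. Integration by parts gives
\[
t^l\hat\varphi_m^{(l)}(t)\ll_l(1+|s|)^{l+3}(1+|t|)^{-3}.
\]
Moreover $my\le H$ on the support of $V_m$. Hence for $0\le l\le K+2$,
\begin{equation}\label{Vbound}
Y^lV_m^{(l)}(y)\ll\Omega:=(1+|s|)^{K+5}\,\frac{LY\,H^\eta}{(1+LY)^3}.
\end{equation}
The function $\Delta f_s$ is again of the form \eqref{deff}, with $V_m$ replaced by
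\[
V_m^*=y^2\big(4\pi^2m^2(1+\kappa^2)V_m+4\pi i\kappa mV_m'-V_m''\big).
\]
Since $my\le H$ and $H\ge1$, the function $H^{-2}V_m^*$ satisfies \eqref{Vbound} for $0\le l\le K$. Lemma~\ref{norm}, applied after dividing by a constant multiple of $\Omega$, now gives
\[
\|P_{f_s}\|+H^{-2}\|P_{\Delta f_s}\|\ll\Omega N^{2\eta}\Big(\frac1{Y^{1/2}}+\frac{B^{1/2}}{NY^{3/2}}\Big).
\]

\emph{Assembly.} Apply Proposition~\ref{orbit} in \eqref{separated}. The integral over $s$ converges because $\widetilde W$ decays rapidly. We have $H\asymp NY$, and $H^\eta(\log4H)^{3/2}\ll N^{2\eta}(1+LY)^{1/2}$ because $L\ge1$ and $\eta<1/4$. Thus
\[
\sum_{m\in\cN}a_mU_Y(m)\ll\frac{N^{4\eta}}{(1+LY)^{5/2}}\Big(\frac N{L^{1/2}}\,(LY)^{3/2}+B^{1/2}L^{1/2}\,(LY)^{1/2}\Big).
\]
The sum over $Y=2^l$ converges geometrically on both sides of $Y=1/L$, and \eqref{dual} follows.
\end{proof}

\section{Proof of Theorems~\ref{mainthm} and~\ref{setthm}}\label{sec:proof}
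Let $n\in\cN$, and let $j$ be an odd divisor of $n$.

Suppose first that $j>M$. Then the sum $U(n/j,M/j)$ has $O(1)$ terms, each of size $O(N^\eta)$. By \eqref{U0} and \eqref{alphamax} we also have $U_0(n/j,M/j)\ll\tau(n)\log2N$. So $\Re U_+(n/j,M/j)\ll N^\eta$ by \eqref{split}.

Proposition~\ref{mainterm} and Cauchy--Schwarz therefore give
\[
|E(n)|^2\ll N^\eta\sum_{\substack{j\mid n,\ j\le M\\ j\ \mathrm{odd}}}\Big|U_+\Big(\frac nj,\frac Mj\Big)\Big|^2+N^{4\eta}\Big(1+\frac{M^2}N\Big).
\]
Sum this over $n\in\cN$. For each odd $j\le M$ apply Proposition~\ref{errorprop} to the set $\{n/j:n\in\cN,\ j\mid n\}$, with $N/j$ and $M/j$ in place of $N$ and $L$. The parameter $B$ of this set is at most that of $\cN$. Since $|\cN|\ll B$ and $1+M^2/N\le2M$, we obtain
\[
\sum_{n\in\cN}|E(n)|^2\ll N^{9\eta}\sum_{j\le M}\frac1j\Big(\frac{N^2}M+BM\Big)+N^{4\eta}BM\ll N^{10\eta}\Big(\frac{N^2}M+BM\Big).
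\]
All implied constants are independent of $\kappa$, and they involve only the derivatives of $\Phi$ of order at most $K+5$. As $\eta$ is arbitrary, this proves Theorem~\ref{setthm}. Taking $\cN=\{n\}$ and $N=n$ gives Theorem~\ref{mainthm}. \qed

\section{Remarks on further improvements}\label{sec:rem}
\begin{enumerate}[leftmargin=*]
\item \emph{The origin of the exponent $2/3$.} The term $nM^{-1/2}$ comes from the diagonal \eqref{diag}, so better estimates for sums of Kloosterman sums would not reduce it. Apart from $\Gamma$-invariance, Proposition~\ref{orbit} uses only the support and the size of $A_{s,H}$. To go further by this route one needs cancellation between the orbits in \eqref{folded}.
\item \emph{The expected truth (open).} It is natural to conjecture that $E(n)\ll M^{1/2}n^\eta$ for all $1\le M\le n$, which would give the asymptotic formula for $M\ge n^\varepsilon$. We do not prove this. Theorem~\ref{setthm} gives it only in mean square and for $M\ge N^{1/2}$. We have not been able to pass the exponent $2/3$ for every $n$, or the exponent $1/3$ for almost all $n$.

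Some lower bound for $M$ is necessary. Let $n$ be the product of the first $t$ primes $p\equiv1\bmod4$, and take $e=0$, $\kappa=0$ and $\Phi\ge0$ with $\Phi(0)>0$. The single term $r(n^2)=4\cdot3^t$ then exceeds the main term for large $t$ and all $M\le\exp(\log n/\log\log n)$.
\item \emph{Long intervals.} For $\kappa=0$, Theorem~\ref{mainthm} improves on the error term of \cite{BSp} when $M<n^{3/4+\theta}=n^{55/64}$. For larger $M$ the bound $O(n^{1+\theta+\varepsilon}M^{-1/2})$ of that paper remains the better one.
\end{enumerate}

\end{document}
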